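\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\RD}{\mathcal{RD}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\allowdisplaybreaks

\begin{document}

\title{The Distortion Region of Erasure Multiple Descriptions with No Excess Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the encoding of a uniform binary source into $n$ descriptions of equal rate under the erasure distortion measure, when every $k$ of the descriptions must together meet the rate-distortion bound. Ahmed and Wagner asked which distortions $D_1,\ldots,D_n$ are then achievable, $D_m$ being the distortion from $m$ descriptions. We answer this question for all $n$, $k$ and $D_k$. The region is an orthant, and it is the same for average-case and worst-case distortion. For $m<k$ and rate $R$, the least distortion is $1-m\min(R,1/n)$. The case $k=2$, $m=1$ of this formula was conjectured by Ahmed and Wagner. For $m>k$, the least distortion is an explicit piecewise linear function of $D_k$, which lies strictly below the distortion of their schemes whenever $0<D_k<1-k/n$ and $m<n$. For rational $D_k$, one linear code attains all of these values simultaneously. Our converses hold for arbitrary codes, and they remain valid when the excess rate and the fraction of decoding errors merely tend to zero. We also show that the optimality of linear codes depends on the absence of excess rate: for three descriptions, nonlinear codes do strictly better at every sufficiently small positive excess rate.
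\end{abstract}

\section{Introduction}
In the multiple descriptions (MD) problem, a source is encoded into $n$ messages, and a receiver must reconstruct it from whichever messages arrive. Exact solutions are scarce, especially when $n>2$ and a distortion constraint is imposed for every number of received messages. Ahmed and Wagner~\cite{AW} proposed a version of the problem suited to digital data. The source is binary, and the receiver may leave a bit blank but may not report it incorrectly. The distortion is the fraction of blanks.

They concentrated on codes with \emph{no excess rate} for every $k$ out of $n$ descriptions. Such a code lets any $k$ descriptions recover as many source bits as they contain. The question is how much it can deliver from fewer than $k$ descriptions, and how much from more than $k$. This paper gives the complete answer.

\subsection{Results}
Let $R=(1-D_k)/k$ be the rate of each description. For $m\ge k$, let $\Phi_m$ be the piecewise linear function on $[0,1]$ whose graph has the vertices
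\begin{equation}
\label{eq:vertices}
\left(\binom{u}{k}\Big/\binom{n}{k},\ \binom{u}{m}\Big/\binom{n}{m}\right),\qquad u=k-1,k,\ldots,n.
\end{equation}
Our main result, Theorem~\ref{thm:region}, states that the closure of the achievable region is described, under either distortion criterion, by the inequalities $D_m\ge D_m^*$, where
\begin{equation}
\label{eq:Dstar}
D_m^*=\begin{cases}
1-m\min(R,1/n) & \text{if } m<k,\\
\Phi_m(D_k) & \text{if } m\ge k.
\end{cases}
\end{equation}
In particular, once $D_k$ is fixed there is no tradeoff among the other distortions. Our contributions are:
\begin{enumerate}
\item constructing, for every rational $D_k$, a zero-error linear code that attains $D_1^*,\ldots,D_n^*$ on every source sequence (Theorem~\ref{thm:ach});
\item proving the matching average-case converse for all $m<k$ (Theorem~\ref{thm:below}), which includes the conjecture of~\cite{AW};
\item proving the matching average-case converse for all $m>k$ (Theorem~\ref{thm:above}). Both converses hold at every blocklength, with an error term that is a power of the excess rate, so they pass to the closure of the region; and
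\item showing that linear codes cease to be optimal when excess rate is allowed, already for $n=3$ and $k=2$ (Theorem~\ref{thm:excess}).
\end{enumerate}
We do not determine the region at positive excess rate, and we do not claim that the exponents in our error terms are the best possible.

\subsection{Relation to Prior Work}
The closest work is~\cite{AW}. It settles the range $D_k\ge1-k/n$, in which uncoded transmission is optimal. For $D_k<1-k/n$, it gives schemes based on random binning and on maximum distance separable codes that achieve
\begin{equation}
\label{eq:AW}
D_m=1-\frac mn\quad(m<k),\qquad D_m=\frac{n-m}{n-k}\,D_k\quad(m\ge k).
\end{equation}
Its converses in this range are as follows. For average-case distortion, $D_1\ge1-1/n$ if $(1-1/n)^k\le1/2$ or $(n,k)=(4,2)$. For $k=2$ and larger $n$ the bound is $D_1\ge1-2/n$, and $1-1/n$ is conjectured. For worst-case distortion, $D_m\ge1-m/n$ if $m\le k/2$ and $m$ divides $n$, and \eqref{eq:AW} is Pareto optimal in $D_1,\ldots,D_{k-1}$. These converses require the excess rate to be exactly zero at a finite blocklength, and they do not address $m>k$. We show that the first half of \eqref{eq:AW} is always optimal and that the second half in general is not.

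For two descriptions of a general source, Ahlswede~\cite{Ahlswede} proved that the El Gamal--Cover region~\cite{EGC} is tight in the absence of excess sum rate. The case $k=1$ is the problem of no excess marginal rate, studied for two descriptions by Zhang and Berger~\cite{ZB95}. Their general inner bound~\cite{ZB87} was recently shown not to be tight~\cite{BCL}. Symmetric schemes for $n$ descriptions were given by Pradhan, Puri and Ramchandran~\cite{PPR1,PPR2} and by Tian and Chen~\cite{TC}, who use systematic erasure codes. Song, Shao and Chen~\cite{SSC} derived a single-letter lower bound on the sum rate and evaluated it for several models, including the present source and distortion measure. To our knowledge, the region sought in~\cite{AW} has nevertheless remained open.

Several known ideas enter our proofs. The code of Theorem~\ref{thm:ach} keeps the uncoded component of~\cite{AW}, and its coefficients are chosen by the polynomial argument familiar from network coding~\cite{KM}. Lemma~\ref{lem:wring} is a one-sided form of the wringing technique of Dueck and Ahlswede~\cite{Dueck,Ahlswede}, and is close to Montanari's pinning lemma~\cite{Montanari}. The telescoping of variances in the proof of Theorem~\ref{thm:below} follows the local-to-global method for random walks~\cite{AL,CE}. The use of a noisy copy of the source in a converse goes back to Ozarow~\cite{Ozarow}; in Lemma~\ref{lem:union} we confine the noise to a set of positions that depends on the code and on the source sequence. The code of Theorem~\ref{thm:excess} combines the common layer of Zhang and Berger~\cite{ZB87} with the linear codebooks that Shirani and Pradhan~\cite{SP} brought to MD coding. Roozbehani and Polyanskiy~\cite{RP} found an advantage of nonlinear over systematic linear codes in a related problem, with Hamming distortion and memoryless erasure channels.

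Section~\ref{sec:problem} sets up the problem. Section~\ref{sec:region} determines the distortion region, and Section~\ref{sec:excess} treats positive excess rate. The longer converse proofs appear in the appendices.

\section{The $n$-channel Binary Erasure Multiple Descriptions Problem}
\label{sec:problem}
We use the model of~\cite{AW}. The source block $X=(X_1,\ldots,X_l)$ is uniform on $\{+1,-1\}^l$. A reconstruction symbol lies in $\{+1,-1,0\}$, where $0$ is an erasure. Its distortion is $0$ if it equals the source symbol, $1$ if it is an erasure, and $\infty$ otherwise. Logarithms are to base $2$, and $h$ is the binary entropy function.

Let $\cN=\{1,\ldots,n\}$. A code of blocklength $l$ consists of encoders $f_i:\{+1,-1\}^l\to\{1,\ldots,M_i\}$, $i\in\cN$, and one decoder for each nonempty $\cM\subseteq\cN$. We write $F_i=f_i(X)$ and $F_\cM=(F_i)_{i\in\cM}$. The decoder for $\cM$ maps $F_\cM$ to a string $\hat X_\cM\in\{+1,-1,0\}^l$. We consider only finite distortions, so no decoder ever outputs a wrong symbol. Let $T_\cM$ be the set of unerased positions of $\hat X_\cM$. This set may depend on $X$.

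\begin{definition}
A code \emph{achieves} $(R,D_1,\ldots,D_n)$ under \emph{average-case} distortion if $\log M_i\le lR$ for all $i$ and
\[
1-\frac1l\,\bE|T_\cM|\le D_{|\cM|}\quad\text{for all nonempty }\cM\subseteq\cN.
\]
It does so under \emph{worst-case} distortion if $\log M_i\le lR$ for all $i$ and the displayed inequalities hold, without the expectation, for every source sequence.
\end{definition}
The sets of achievable vectors are $\RD_{avg}$ and $\RD_{worst}$, and a bar denotes closure. Clearly $\RD_{worst}\subseteq\RD_{avg}$. Given $F_\cM$, at most $2^{l-|T_\cM|}$ source sequences are possible. Hence
\begin{equation}
\label{eq:cutset}
\bE|T_\cM|\le l-H(X|F_\cM)=H(F_\cM),
\end{equation}
and every achievable vector has $kR\ge1-D_k$. We fix $k\in\cN$ throughout. No excess rate means that $kR=1-D_k$. Our converses apply to the following class of codes.

\begin{definition}
For $\epsilon\ge0$, a code is an \emph{$(R,\epsilon)$-code} if $H(F_i)\le lR$ for all $i\in\cN$ and $\bE|T_\cK|\ge l(kR-\epsilon)$ for all $\cK\subseteq\cN$ with $|\cK|=k$. Its \emph{mean distortions} are
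\[
\bar D_m=\binom nm^{-1}\sum_{|\cM|=m}\left(1-\frac1l\,\bE|T_\cM|\right),\qquad m\in\cN.
\]
\end{definition}
A code that achieves $(R,D_1,\ldots,D_n)$ under either criterion is an $(R,\epsilon)$-code with $\epsilon=kR-(1-D_k)$, and it has $\bar D_m\le D_m$. By \eqref{eq:cutset} and the definition, every $(R,\epsilon)$-code satisfies
\begin{equation}
\label{eq:basic}
\bar D_m\ge1-mR\quad(m\in\cN),\qquad \bar D_k\le1-kR+\epsilon.
\end{equation}

Two special cases indicate what to expect. First let $\epsilon=0$ and $k\ge2$. By \eqref{eq:cutset}, any $k$ descriptions are independent. The estimates $\bE[X_t|F_i]$, $i\in\cN$, are therefore projections of $X_t$ onto mutually orthogonal spaces of zero-mean functions, and their second moments sum to at most one. The $i$th second moment is at least $\Pr(t\in T_{\{i\}})$. Thus $\bar D_1\ge1-1/n$, which already proves the conjecture of~\cite{AW} in its finite-blocklength form. Theorem~\ref{thm:below} extends this argument to all $m<k$ and to descriptions that are only nearly independent.

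Next let $n=4$ and $k=2$, and label twelve source bits $x_{ij}$ by the ordered pairs of distinct elements of $\cN$. Let description $i$ contain the three bits $x_{ij}$, $j\ne i$, and two of the pairwise modulo-2 sums of the three bits $x_{ji}$, $j\ne i$. Its rate is $5/12$. Suppose descriptions $1$ and $2$ arrive. The bit $x_{21}$ and the sums in description $1$ give $x_{31}$ and $x_{41}$, and $x_{32}$ and $x_{42}$ are found in the same way. Only $x_{34}$ and $x_{43}$ are missing. It follows that any three descriptions reveal all twelve bits, and the distortions are $(3/4,1/6,0,0)$. In contrast, \eqref{eq:AW} gives $D_3=1/12$. The gain comes from involving each bit in the same number of descriptions. Our general code does this as nearly as the rate permits.

\section{The Distortion Region}
\label{sec:region}
For integers $0\le u\le n$, let $\phi_m(u)=\binom um/\binom nm$. This is the fraction of the $m$-subsets of $\cN$ that lie in a given set of size $u$. Recall the definitions of $\Phi_m$ and $D_m^*$ in \eqref{eq:vertices} and \eqref{eq:Dstar}, and note that $\Phi_k$ is the identity.

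\begin{lemma}
\label{lem:convex}
For $m\ge k$, the function $\Phi_m$ is nondecreasing and convex, and $\Phi_m(\phi_k(u))=\phi_m(u)$ for $u=0,\ldots,n$.
\end{lemma}
\begin{IEEEproof}
For $k-1\le u<n$, the segment joining vertices $u$ and $u+1$ has slope
\begin{equation}
\label{eq:slope}
\frac{\binom nk}{\binom nm}\cdot\frac{\binom{u}{m-1}}{\binom{u}{k-1}}
=\frac{\binom nk}{\binom nm\binom{m-1}{k-1}}\binom{u-k+1}{m-k},
\end{equation}
which is nonnegative and nondecreasing in $u$. The identity holds by definition for $u\ge k$, and both sides vanish for $u<k$.
\end{IEEEproof}

\subsection{An Achievability Result}
We call a code \emph{linear} if its encoders are linear maps when the source alphabet is identified with $\mathrm{GF}(2)$.

\begin{theorem}
\label{thm:ach}
Let $D_k\in[0,1]$ be rational and $R=(1-D_k)/k$. Some linear code achieves $(R,D_1^*,\ldots,D_n^*)$ under worst-case distortion.
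\end{theorem}
\begin{IEEEproof}
\textbf{Case I}: $D_k\ge1-k/n$.

Here $R\le1/n$. As in~\cite{AW}, choose $l$ so that $lR$ is an integer and send $n$ disjoint sets of $lR$ source bits. The distortion from $m$ descriptions is $1-mR$. This equals $D_m^*$, because the last segment of $\Phi_m$ joins $(1-k/n,1-m/n)$ to $(1,1)$.

\textbf{Case II}: $D_k<1-k/n$.

Now $R>1/n$. Write $D_k=(1-\theta)\phi_k(u)+\theta\phi_k(u+1)$ with $k-1\le u\le n-2$ and rational $\theta\in[0,1)$. Define a random pair $(\cS,o)$ as follows. The set $\cS\subseteq\cN$ has size $n-u$ with probability $1-\theta$ and size $n-u-1$ with probability $\theta$, and is uniform given its size. The element $o$ is uniform on $\cS$. The law of $(\cS,o)$ is invariant under permutations of $\cN$, and
\begin{equation}
\label{eq:miss}
\Pr(\cS\cap\cM=\emptyset)=(1-\theta)\phi_m(u)+\theta\phi_m(u+1)=\Phi_m(D_k)\qquad\text{if }|\cM|=m\ge k.
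\end{equation}
Choose $L$, with $LR$ an integer, and pairs $(\cS_t,o_t)$, $t=1,\ldots,L$, whose empirical distribution is exactly this law. Then $P=L(R-1/n)$ is a positive integer. Let $q>\binom nk$ be a power of two, and regard a block of $l=L\log q$ source bits as symbols $y_1,\ldots,y_L\in\mathrm{GF}(q)$.

\emph{Encoding:} Description $i$ contains the $L/n$ symbols $y_t$ with $o_t=i$, and the $P$ sums
\[
\sum_{t:\,i\in\cS_t}c_{i,p,t}\,y_t,\qquad p=1,\ldots,P.
\]
It has $LR$ symbols in all, so its rate is $R$.

\emph{Choice of coefficients:} Fix $\cK$ with $|\cK|=k$, and let
\[
\Omega_\cK=\{t:\cS_t\cap\cK\ne\emptyset,\ o_t\notin\cK\}.
\]
By \eqref{eq:miss}, $|\Omega_\cK|=L(1-D_k)-Lk/n=kP$. Let $\mathbf C_\cK$ be the square matrix with rows $(i,p)\in\cK\times\{1,\ldots,P\}$ and columns $t\in\Omega_\cK$ whose entry is $c_{i,p,t}$ if $i\in\cS_t$ and zero otherwise. Treat the coefficients as distinct indeterminates.

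We claim that $\det\mathbf C_\cK$ is a nonzero polynomial. Let each $t\in\Omega_\cK$ divide one unit of weight equally among the elements of $\cS_t\cap\cK$. By permutation invariance, all elements of $\cK$ receive the same total weight, which must be $P$. Hence, for every $\mathcal J\subseteq\cK$, at least $|\mathcal J|P$ columns $t$ satisfy $\cS_t\cap\mathcal J\ne\emptyset$. A set of rows whose first indices form the set $\mathcal J$ has at most $|\mathcal J|P$ members, and it has a nonzero entry in each of these columns. By Hall's theorem, the nonzero entries contain a perfect matching of rows to columns. Different matchings contribute different monomials to the determinant, and the claim follows.

The product of the $\binom nk$ determinants is a nonzero polynomial of degree less than $q$ in each variable. It therefore takes a nonzero value at some point over $\mathrm{GF}(q)$. We use that point as the coefficients, so that every $\mathbf C_\cK$ is invertible.

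\emph{Decoding:} From $m<k$ descriptions, the decoder outputs the uncoded symbols, and the distortion is $1-m/n$. From a set $\cK$ of $k$ descriptions, it removes the contribution of the uncoded symbols from the sums and inverts $\mathbf C_\cK$. This yields every $y_t$ with $\cS_t\cap\cK\ne\emptyset$. From a set $\cM$ of $m\ge k$ descriptions, it does the same for each $k$-subset of $\cM$, and obtains every $y_t$ with $\cS_t\cap\cM\neq\emptyset$. By \eqref{eq:miss}, the distortion is $\Phi_m(D_k)$ for every source sequence.
\end{IEEEproof}

\begin{corollary}
If $0<D_k<1-k/n$ and $k<m<n$, then $D_m^*<\frac{n-m}{n-k}D_k$.
\end{corollary}
\begin{IEEEproof}
The right side is the chord of $\Phi_m$ over $[0,1-k/n]$. The chord has positive slope, while the first slope in \eqref{eq:slope} is zero. A convex function that differs from its chord lies strictly below it at all interior points.
\end{IEEEproof}

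\subsection{Optimality Results}
We begin with receivers that obtain fewer than $k$ descriptions. The next theorem shows that they can recover essentially no more than the uncoded component provides.

\begin{theorem}
\label{thm:below}
For $1\le m<k$, every $(R,\epsilon)$-code satisfies
\[
\bar D_m\ge1-\frac mn-2n^2\epsilon^{1/(2m+1)}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:below}.
\end{IEEEproof}

For $m>k$ we must bound the number of bits that several messages reveal jointly although none reveals them alone. Such bits can be plentiful: one message may carry some source bits, and another their sums with further bits. The following lemma shows that they are rare if the entropy of each message is nearly accounted for by the bits it reveals. We say that a random variable $G$ \emph{reveals} a random set $T\subseteq\{1,\ldots,l\}$ if both $T$ and $(X_t)_{t\in T}$ are functions of $G$.

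\begin{lemma}
\label{lem:union}
Let $G_1,\ldots,G_r$ be functions of $X$. Suppose that, for each $j$, $G_j$ reveals a set $T_j$ and $H(G_j)\le\bE|T_j|+l\epsilon$. If $(G_1,\ldots,G_r)$ reveals a set $B$ that is always disjoint from $T_1\cup\cdots\cup T_r$, then
\[
\bE|B|\le4l\,\epsilon^{1/r}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:union}.
\end{IEEEproof}

Applying the lemma to groups of $k$ descriptions gives the second converse.

\begin{theorem}
\label{thm:above}
For $k<m\le n$, every $(R,\epsilon)$-code satisfies
\[
\bar D_m\ge\Phi_m(\bar D_k)-4\binom{n-1}{k-1}^{m}\epsilon^{1/m}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:above}.
\end{IEEEproof}

Together, Theorems~\ref{thm:ach}--\ref{thm:above} determine the region.

\begin{theorem}
\label{thm:region}
Let $1\le k\le n$, $D_k\in[0,1]$ and $R=(1-D_k)/k$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(R,D_1,\ldots,D_n)\in\overline{\RD}_{avg}$;
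\item[(ii)] $(R,D_1,\ldots,D_n)\in\overline{\RD}_{worst}$;
\item[(iii)] $D_m\ge D_m^*$ for all $m\in\cN$.
\end{enumerate}
If $D_k$ is rational, they are also equivalent to membership in $\RD_{avg}$, and to membership in $\RD_{worst}$.
\end{theorem}
\begin{IEEEproof}
For rational $D_k$, Theorem~\ref{thm:ach} shows that (iii) implies membership in $\RD_{worst}$, and hence in the other three sets. Since $R$ and the $D_m^*$ are continuous in $D_k$, (iii) implies (ii) for all $D_k$. Clearly (ii) implies (i).

Assume (i). There is then a sequence of $(R_\nu,\epsilon_\nu)$-codes with $R_\nu\to R$, $\epsilon_\nu\to0$ and $\limsup\bar D_m\le D_m$ for all $m$. By \eqref{eq:basic}, $D_m\ge1-mR$ for all $m$, and $\bar D_k\to D_k$. Theorem~\ref{thm:below} gives $D_m\ge1-m/n$ for $m<k$. Theorem~\ref{thm:above} and the continuity of $\Phi_m$ give $D_m\ge\Phi_m(D_k)$ for $m>k$. This is (iii).
\end{IEEEproof}

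The closure is needed for irrational $D_k$, since a code with $kR=1-D_k$ has $D_k=\bar D_k$, a rational number. We next show that the region does not grow if rare decoding errors are tolerated.

\begin{corollary}
Let $R=(1-D_k)/k$, and consider a sequence of codes whose decoders may output wrong symbols. Suppose that the rates tend to $R$, that each decoder with $m$ descriptions erases an expected fraction at most $D_m+o(1)$ of the symbols, and that the expected fraction of wrong symbols tends to zero at each decoder. Then $D_m\ge D_m^*$ for all $m$.
\end{corollary}
\begin{IEEEproof}
Let $\eta\le1/2$ bound the expected fraction of wrong symbols at every decoder. Append to each description the sets of error positions of all decoders. By subadditivity of entropy and concavity of $h$, this adds at most $2^nl\,h(\eta)$ to its entropy. The decoders can now correct their errors without changing their erasures. We obtain $(R_\nu,\epsilon_\nu)$-codes with $R_\nu\to R$ and $\epsilon_\nu\to0$, and the last paragraph of the preceding proof applies.
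\end{IEEEproof}

\section{Positive Excess Rate}
\label{sec:excess}
In view of Theorems~\ref{thm:ach} and~\ref{thm:region}, one might expect linear codes to be optimal for erasure MD at all rates. The following theorem shows that this fails arbitrarily close to the no excess rate point $(1/2,2/3,0,0)$.

\begin{theorem}
\label{thm:excess}
Let $n=3$ and $k=2$. Every linear code that achieves $(R,D_1,D_2,D_3)$, under either criterion, satisfies $D_1\ge\frac23-\epsilon$, where $\epsilon=2R-(1-D_2)$. On the other hand,
\[
\left(\frac{1+\epsilon}{2},\ \frac23-\frac{100}{81}\,\epsilon,\ 0,\ 0\right)\in\overline{\RD}_{worst}\qquad\text{for }0\le\epsilon\le0.09.
\]
\end{theorem}
\begin{IEEEproof}
We identify source blocks with vectors in $\mathrm{GF}(2)^l$.

\emph{Linear codes:} Let $V_i$ be the row space of encoder $i$, and let $E_i$ be the set of positions whose unit vectors lie in $V_i$. A bit outside $E_i$ takes both values on every coset of the kernel of $f_i$. Thus $T_{\{i\}}\subseteq E_i$ and $|E_i|\ge l(1-D_1)$. For $i\ne j$, \eqref{eq:cutset} gives $\dim(V_i+V_j)\ge l(1-D_2)$, so $|E_i\cap E_j|\le\dim(V_i\cap V_j)\le l\epsilon$. By inclusion-exclusion, $l\ge3l(1-D_1)-3l\epsilon$, which is the first claim.

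For the second claim it suffices to show that $(0.545,5/9,0,0)\in\RD_{worst}$. Time sharing between this point, with weight $\epsilon/0.09$, and the point $(1/2,2/3,0,0)$ of Theorem~\ref{thm:ach} then gives the stated vector.

\emph{Codebook:} Let $l=9a$ for a positive integer $a$, and let $z$ be a vector of Hamming weight $6a$. Partition its support into three ordered parts of size $2a$, and let $v_i$ be $z$ with the $i$th part set to zero. We call $(v_1,v_2,v_3)$ a \emph{split} of $z$. Each $v_i$ has weight $4a$, the supports of any two have the support of $z$ as their union, and $v_1,v_2,v_3$ are the nonzero vectors of a two-dimensional subspace. The number of splits of $z$ is $\Lambda=\binom{6a}{2a}J$, where $J=\binom{4a}{2a}\le\sqrt\Lambda$.

Choose an integer $\kappa$ such that $\rho=2^{-\kappa}$ and $\mu=\Lambda\rho^2$ satisfy $1\le\mu<4$. Then $J\rho<2$. Let $\mathcal C$ be the kernel of a uniformly random $\kappa\times l$ binary matrix. It contains a given subspace of dimension $d$ with probability $\rho^d$. Let $N_z$ count the splits of $z$ that lie in $\mathcal C$, so that $\bE N_z=\mu$. Given one split of $z$, exactly six splits span the same subspace, at most $9J$ others share a vector with it, and each of the rest spans a four-dimensional space with it. Therefore
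\[
\bE N_z^2\le\mu(6+9J\rho+\mu)\le\mu(24+\mu),\qquad
\Pr(N_z>0)\ge\frac{\mu^2}{\bE N_z^2}\ge\frac1{25}.
\]
Let $\mathcal Z$ be the set of $z$ of weight $6a$ with $N_z>0$, and let $\mathcal V$ be the set of vectors of weight $4a$ in $\mathcal C$. Consider the events
\[
|\mathcal Z|\ge\frac1{50}\binom{9a}{6a}\qquad\text{and}\qquad|\mathcal V|\le100\rho\binom{9a}{4a}.
\]
The first has probability at least $1/50$, because $|\mathcal Z|/\binom{9a}{6a}$ lies in $[0,1]$ and has mean at least $1/25$. The second has probability at least $99/100$ by Markov's inequality. Fix $\mathcal C$ for which both hold.

If we take $\lceil l2^l/|\mathcal Z|\rceil$ independent uniform translates of $\mathcal Z$, the expected number of uncovered vectors is at most $2^le^{-l}<1$. Hence there is a set $\mathcal W$ of at most $\lceil l2^l/|\mathcal Z|\rceil$ vectors with $\mathcal W+\mathcal Z=\mathrm{GF}(2)^l$.

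\emph{Encoding:} Write the source block as $x=w+z$ with $w\in\mathcal W$ and $z\in\mathcal Z$, and pick a split $(v_1,v_2,v_3)$ of $z$ in $\mathcal C$. Description $i$ is $(w,v_i)\in\mathcal W\times\mathcal V$.

\emph{Decoding:} Description $i$ shows that $x_t=w_t+1$ on the support of $v_i$, so $D_1=5/9$. Any two descriptions determine $z$, and hence $x$.

\emph{Analysis:} As $a\to\infty$, $\frac1l\log\rho\to-\frac13\log3$. The rate $\frac1l\log(|\mathcal W||\mathcal V|)$ therefore has limit superior at most
\[
1-h\!\left(\tfrac13\right)+h\!\left(\tfrac49\right)-\tfrac13\log3
=\tfrac79+\tfrac23\log3-\tfrac59\log5=0.5444\ldots,
\]
so it is below $0.545$ for large $a$.
\end{IEEEproof}

\appendices
\section{Preliminaries}
All random variables below take finitely many values. For random vectors in $\mathbb R^l$, let
\[
\langle A,B\rangle=\frac1l\sum_{t=1}^l\bE[A_tB_t],\qquad\|A\|^2=\langle A,A\rangle.
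\]
If $\xi$ takes values in $\{+1,-1\}$, then Pinsker's inequality, applied for each value of $(B,C)$, gives
\begin{equation}
\label{eq:pinsker}
\bE\left[\big(\bE[\xi|B,C]-\bE[\xi|C]\big)^2\right]\le(2\ln2)\,I(\xi;B|C)\le2I(\xi;B|C).
\end{equation}

\begin{lemma}
\label{lem:wring}
Let $A$ be a random vector in $[-1,1]^l$, and suppose $I(A;B_j|C)\le l\gamma$ for $j=1,\ldots,J$. For every $b>0$ there is a random variable $Z$, generated from $A$ using independent randomness, such that $H(Z)\le lb$ and
\[
\sum_{j=1}^J\big\|\bE[A|B_j,C,Z]-\bE[A|C,Z]\big\|\le J\sqrt{2\gamma/b}.
\]
\end{lemma}
\begin{IEEEproof}
Let $r=\lfloor lb\rfloor+1$. Draw positions $\tau_1,\ldots,\tau_r$ uniformly from $\{1,\ldots,l\}$, independently of each other and of everything else. Given all of these variables, draw independent signs $\xi_s\in\{+1,-1\}$ with means $A_{\tau_s}$. Put $O_s=(\tau_s,\xi_s)$ and $O^s=(O_1,\ldots,O_s)$. Since $\tau_s$ is independent of $(B_j,C,O^{s-1})$, the chain rule and data processing give
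\[
\sum_{s=1}^rI(\xi_s;B_j|C,O^{s-1},\tau_s)=I(O^r;B_j|C)\le I(A;B_j|C)\le l\gamma.
\]
Summing over $j$ and using $r>lb$, we find an $s\le r$ with
\[
\sum_{j=1}^JI(\xi_s;B_j|C,O^{s-1},\tau_s)\le J\gamma/b.
\]
The left side is an average over the values of $(\tau_1,\ldots,\tau_{s-1})$. Fix values for which the bound still holds; this does not change the law of $(A,B_1,\ldots,B_J,C)$. Let $Z=(\xi_1,\ldots,\xi_{s-1})$, so that $H(Z)\le s-1\le lb$. We have $\bE[\xi_s|B_j,C,Z,\tau_s=t]=\bE[A_t|B_j,C,Z]$, and likewise without $B_j$. By \eqref{eq:pinsker},
\[
\sum_{j=1}^J\big\|\bE[A|B_j,C,Z]-\bE[A|C,Z]\big\|^2\le2J\gamma/b.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:below}}
\label{app:below}
Fix an $(R,\epsilon)$-code. For $|\cK|=k$, \eqref{eq:cutset} gives $\sum_{i\in\cK}H(F_i)-H(F_\cK)\le l\epsilon$. For any ordering of $\cK$, the left side is the sum of the mutual informations between each description and its predecessors. Ordering a suitable $\cK$ so that it begins with $\cM$, $i$, $j$, we obtain
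\begin{equation}
\label{eq:pair}
I(F_i;F_j|F_\cM)\le l\epsilon\qquad\text{if }|\cM|\le k-2\text{ and }i,j\notin\cM\text{ are distinct.}
\end{equation}

We bound the mean squared error of a decoder that also receives a little side information. For $b\ge0$, let
\[
\sigma_\cM(b)=\inf\big\|X-\bE[X|F_\cM,W]\big\|^2,
\]
where the infimum is over all $W$, jointly distributed with $X$, with $H(W)\le lb$. Let $\sigma_m(b)$ be the average of $\sigma_\cM(b)$ over $|\cM|=m$. Since $\hat X_\cM$ has no wrong symbols, its expected erasure distortion equals $\|X-\hat X_\cM\|^2$. Hence
\begin{equation}
\label{eq:top}
\bar D_m\ge\sigma_m(b)\qquad\text{for all }b\ge0.
\end{equation}
By \eqref{eq:pinsker} and the independence of the source symbols, $\|\bE[X|W]\|^2\le\frac2l\sum_tI(X_t;W)\le\frac2lH(W)$. Hence
\begin{equation}
\label{eq:bottom}
\sigma_0(b)\ge1-2b.
\end{equation}
The next lemma bounds the effect of one more description.

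\begin{lemma}
\label{lem:step}
For $0\le p\le k-2$ and $a,b>0$,
\[
\frac{\sigma_{p+1}(a)}{n-p-1}\ge\frac{\sigma_p(b)}{n-p}-2\eta,\qquad\text{where }\eta=\sqrt{\frac{2(\epsilon+2a)}{b}}.
\]
\end{lemma}
\begin{IEEEproof}
Fix $\cM$ with $|\cM|=p$, and put $C=F_\cM$ and $N=n-p\ge2$. The indices $i,i',j$ range over the $N$ elements of $\cN\setminus\cM$. For each $i$, take any side information $W_i$ with $H(W_i)\le la$. Place these variables on one probability space by making them conditionally independent given $X$. Define the vectors $A_i=\bE[X|C,F_i,W_i]$. For $i\ne j$, data processing and \eqref{eq:pair} give
\[
I(A_i;A_j|C)\le I(F_i;F_j|C)+H(W_i)+H(W_j)\le l(\epsilon+2a).
\]
Apply Lemma~\ref{lem:wring} to each $A_i$, with the $A_j$, $j\ne i$, in the role of the $B_j$. This yields variables $Z_i$ with $H(Z_i)\le lb$, which we generate with separate randomness for each $i$. Set
\[
\bar A_i=\bE[A_i|C,Z_i],\qquad\Delta_i=A_i-\bar A_i,\qquad
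\eta_{ij}=\big\|\bE[A_i|A_j,C,Z_i]-\bar A_i\big\|.
\]
Summing over ordered pairs, we have
\begin{equation}
\label{eq:etasum}
\sum_{(i,j):\,i\ne j}\eta_{ij}\le N(N-1)\eta.
\end{equation}

Let $i\ne j$. Given $A_j$, the variable $Z_j$ is independent of $(A_i,C,Z_i)$, so
\[
\bE[\Delta_i|A_j,C,Z_i,Z_j]=\bE[A_i|A_j,C,Z_i]-\bar A_i.
\]
Both $\bar A_j$ and $\Delta_j$ are functions of $(A_j,C,Z_j)$, and $\|\bar A_j\|^2+\|\Delta_j\|^2=\|A_j\|^2\le1$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:orth}
|\langle\Delta_i,\bar A_j\rangle|\le\eta_{ij},\qquad|\langle\Delta_i,\Delta_j\rangle|\le\eta_{ij}.
\end{equation}
Moreover, $\langle\Delta_j,\bar A_j\rangle=0$.

Let $g_i=2\langle X,\Delta_i\rangle-\|\Delta_i\|^2$. The last orthogonality relation gives
\begin{equation}
\label{eq:gain}
\|X-A_i\|^2=\|X-\bar A_i\|^2-g_i.
\end{equation}
For each $j$,
\begin{align*}
0&\le\Big\|X-\bar A_j-\sum_i\Delta_i\Big\|^2\\
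&=\|X-\bar A_j\|^2-\sum_ig_i+2\sum_{i:\,i\ne j}\langle\Delta_i,\bar A_j\rangle+\sum_{(i,i'):\,i\ne i'}\langle\Delta_i,\Delta_{i'}\rangle.
\end{align*}
Average over $j$ and use \eqref{eq:etasum}, \eqref{eq:orth} and $2/N+1\le2$ to obtain
\[
\sum_ig_i\le\frac1N\sum_j\|X-\bar A_j\|^2+2N(N-1)\eta.
\]
Each $\bar A_j$ is a function of $(F_\cM,Z_j)$, so $\|X-\bar A_j\|^2\ge\sigma_\cM(b)$. Summing \eqref{eq:gain} therefore gives
\begin{align*}
\sum_i\|X-A_i\|^2&\ge\left(1-\frac1N\right)\sum_j\|X-\bar A_j\|^2-2N(N-1)\eta\\
&\ge(N-1)\sigma_\cM(b)-2N(N-1)\eta.
\end{align*}
The infimum of the left side over the $W_i$ is $\sum_i\sigma_{\cM\cup\{i\}}(a)$. Dividing by $N(N-1)$ and averaging over $\cM$ proves the lemma.
\end{IEEEproof}

We can now prove Theorem~\ref{thm:below}. It is trivial for $\epsilon>1$. An $(R,0)$-code is an $(R,\epsilon)$-code for every $\epsilon>0$, so we may assume that $0<\epsilon\le1$. Let $\delta=\epsilon^{1/(2m+1)}$ and $b_p=\delta^{2p+1}$ for $p=0,\ldots,m$. For $p<m$, apply Lemma~\ref{lem:step} with $a=b_{p+1}$ and $b=b_p$. Since $\epsilon=b_m\le b_{p+1}$, we have $\eta\le\sqrt6\,\delta$. Adding the $m$ inequalities and using \eqref{eq:top} and \eqref{eq:bottom} yields
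\[
\frac{\bar D_m}{n-m}\ge\frac{1-2\delta}{n}-2\sqrt6\,m\delta.
\]
Thus $\bar D_m\ge1-m/n-\big(2+5m(n-m)\big)\delta$. Finally, $2+5m(n-m)\le2+5n^2/4\le2n^2$ because $n\ge2$.

\section{Proof of Lemma~\ref{lem:union}}
\label{app:union}
Write $G=(G_1,\ldots,G_r)$ and $\beta=\bE|B|/l$, and assume $\beta>0$. Let $s\in(0,1)$. Given $X$, form a set $Q\subseteq B$ by including each element of $B$ independently with probability $s$. Let $Y$ be $X$ with the signs in $Q$ reversed. Since $B$ is a function of $X$,
\begin{equation}
\label{eq:XQ}
H(X,Q)=l+l\beta h(s).
\end{equation}

The pair $(Y,G)$ is a function of $(X,Q)$. Conversely, $G$ supplies $B$ and the source symbols in $B$, and $Y$ supplies the source symbols outside $B$. So $(Y,G)$ determines $X$, and then $Q$. Hence
\begin{equation}
\label{eq:YG}
H(Y,G)=H(X,Q).
\end{equation}
The pairs $(Y,Q)$ and $(X,Q)$ also determine each other. As $\bE|Q|=l\beta s$, subadditivity and the concavity of $h$ give $H(Q)\le l\,h(\beta s)$. Hence
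\begin{equation}
\label{eq:Y}
H(Y)\ge H(X,Q)-l\,h(\beta s).
\end{equation}
Because $B$ is disjoint from $T_j$, the strings $Y$ and $X$ agree on $T_j$. Given $G_j$, there are thus at most $2^{l-|T_j|}$ possible values of $Y$, and
\begin{equation}
\label{eq:YGj}
H(Y,G_j)\le H(G_j)+l-\bE|T_j|\le l(1+\epsilon).
\end{equation}

The inequality $H(G|Y)\le\sum_jH(G_j|Y)$ can be written as
\[
H(Y,G)+(r-1)H(Y)\le\sum_{j=1}^rH(Y,G_j).
\]
Substituting \eqref{eq:XQ}--\eqref{eq:YGj} gives
\[
r\beta h(s)-(r-1)h(\beta s)\le r\epsilon.
\]
Now $y\log(1/y)\le h(y)\le y\log(e/y)$ for $0<y<1$. The left side is therefore at least
\[
\beta s\left(r\log\frac1s-(r-1)\log\frac{e}{\beta s}\right)=\beta s\log\frac{(\beta/e)^{r-1}}{s}.
\]
Taking $s=(\beta/e)^{r-1}/e$, we find that $(\beta/e)^r\log e\le r\epsilon$. Consequently
\[
\beta\le e\,r^{1/r}\epsilon^{1/r}\le e^{1+1/e}\epsilon^{1/r}\le4\epsilon^{1/r}.
\]

\section{Proof of Theorem~\ref{thm:above}}
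\label{app:above}
For each position $t$, let $\cU_t$ be the union of all $k$-subsets $\cK\subseteq\cN$ with $t\notin T_\cK$. This is a random subset of $\cN$, possibly empty. Every $k$-subset whose decoder erases position $t$ is contained in $\cU_t$, so
\begin{equation}
\label{eq:levelk}
\frac1l\sum_{t=1}^l\bE\,\phi_k(|\cU_t|)\ge\bar D_k.
\end{equation}

We show that an $m$-subset of $\cU_t$ seldom reveals position $t$. Fix $\cM$ with $|\cM|=m$. Consider a fixed tuple $(\cK_i)_{i\in\cM}$ of $k$-subsets with $i\in\cK_i$ for each $i$; there are $\binom{n-1}{k-1}^m$ such tuples. The variable $F_{\cK_i}$ reveals $T_{\cK_i}$, and
\[
H(F_{\cK_i})\le lkR\le\bE|T_{\cK_i}|+l\epsilon.
\]
Together these $m$ variables determine $F_\cM$ and all of the sets $T_{\cK_i}$, so they reveal
\[
B=T_\cM\setminus\bigcup_{i\in\cM}T_{\cK_i}.
\]
By Lemma~\ref{lem:union}, $\bE|B|\le4l\epsilon^{1/m}$.

If $\cM\subseteq\cU_t$, then each $i\in\cM$ belongs to some $k$-subset $\cK_i$ with $t\notin T_{\cK_i}$. If in addition $t\in T_\cM$, then $t$ lies in the set $B$ of that tuple. A union bound over the tuples gives
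\[
\frac1l\sum_{t=1}^l\Pr(\cM\subseteq\cU_t,\ t\in T_\cM)\le\zeta,\qquad\text{where }\zeta=4\binom{n-1}{k-1}^m\epsilon^{1/m}.
\]
It follows that
\[
1-\frac1l\,\bE|T_\cM|\ge\frac1l\sum_{t=1}^l\Pr(\cM\subseteq\cU_t)-\zeta.
\]
Averaging over $\cM$ and applying Lemma~\ref{lem:convex}, Jensen's inequality and \eqref{eq:levelk}, we conclude that
\[
\bar D_m+\zeta\ge\frac1l\sum_{t=1}^l\bE\,\phi_m(|\cU_t|)
=\frac1l\sum_{t=1}^l\bE\,\Phi_m\big(\phi_k(|\cU_t|)\big)\ge\Phi_m(\bar D_k).
\]

\begin{thebibliography}{99}
\bibitem{AW} E.~Ahmed and A.~B. Wagner, ``Erasure multiple descriptions,'' arXiv:1002.2971, 2010. Journal version: \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012. Results are quoted from the arXiv version.

\bibitem{Ahlswede} R.~Ahlswede, ``The rate-distortion region for multiple descriptions without excess rate,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~6, 1985.

\bibitem{EGC} A.~El Gamal and T.~M. Cover, ``Achievable rates for multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~6, 1982.

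\bibitem{ZB95} Z.~Zhang and T.~Berger, ``Multiple description source coding with no excess marginal rate,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~2, 1995.

\bibitem{ZB87} Z.~Zhang and T.~Berger, ``New results in binary multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~4, 1987.

\bibitem{BCL} C.~Brolin, J.~Chen, and Y.~Liu, ``On the tightness of the Zhang--Berger region for two-description coding,'' arXiv:2612.16425, 2026.

\bibitem{PPR1} S.~S. Pradhan, R.~Puri, and K.~Ramchandran, ``$n$-channel symmetric multiple descriptions, Part I: $(n,k)$ source-channel erasure codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~1, 2004.

\bibitem{PPR2} R.~Puri, S.~S. Pradhan, and K.~Ramchandran, ``$n$-channel symmetric multiple descriptions, Part II: An achievable rate-distortion region,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005.

\bibitem{TC} C.~Tian and J.~Chen, ``New coding schemes for the symmetric $K$-description problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~10, 2010.

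\bibitem{SSC} L.~Song, S.~Shao, and J.~Chen, ``A lower bound on the sum rate of multiple description coding with symmetric distortion constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~12, 2014.

\bibitem{KM} R.~Koetter and M.~M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, 2003.

\bibitem{Dueck} G.~Dueck, ``The strong converse of the coding theorem for the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.}, vol.~6, 1981.

\bibitem{Montanari} A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, no.~4, 2008.

\bibitem{AL} V.~L. Alev and L.~C. Lau, ``Improved analysis of higher order random walks and applications,'' in \emph{Proc. ACM STOC}, 2020.

\bibitem{CE} Y.~Chen and R.~Eldan, ``Localization schemes: A framework for proving mixing bounds for Markov chains,'' in \emph{Proc. IEEE FOCS}, 2022.

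\bibitem{Ozarow} L.~Ozarow, ``On a source-coding problem with two channels and three receivers,'' \emph{Bell Syst. Tech. J.}, vol.~59, no.~10, 1980.

\bibitem{SP} F.~Shirani and S.~S. Pradhan, ``An achievable rate-distortion region for multiple descriptions source coding based on coset codes,'' arXiv:1602.01911, 2016.

\bibitem{RP} H.~Roozbehani and Y.~Polyanskiy, ``On low density majority codes,'' arXiv:1906.09812, 2019.
\end{thebibliography}

\end{document}
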